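\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathbb L}
\newcommand\J{\mathsf J}
\newcommand\tJ{\widetilde{\mathsf J}}
\newcommand\sH{\mathsf H}
\newcommand\sx{\mathsf x}
\newcommand\sy{\mathsf y}
\newcommand\sz{\mathsf z}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cY{\mathcal Y}
\newcommand\To{\longrightarrow}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Pic{Pic}

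\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title{Rank $r$ DT theory from one torsion pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feyzbakhsh and Thomas proved that, on a Calabi-Yau 3-fold obeying a weak Bogomolov-Gieseker condition, the generalised DT invariants of positive rank are universal polynomials in those of rank 0 and dimension 2. We give a short proof under the same hypothesis.

No walls are located and no complexes are counted. Passing to cokernels of Joyce-Song pairs defines a derivation on a Hall algebra of sheaves, and the theorem follows from one identity relating this derivation to one torsion pair.
\end{abstract}
\maketitle

Let $(X,\cO_X(1))$ be a polarised Calabi-Yau 3-fold, so $X$ is a smooth complex projective variety with $K_X\cong\cO_X$ and $H^1(\cO_X)=0$.\footnote{As in \cite{FT2} the last condition costs nothing: without it the action of the Jacobian kills every invariant of positive rank.} Put $H:=c_1(\cO_X(1))$. For $v$ in the numerical Grothendieck group $K(X)$, Joyce and Song \cite{JS} define a count $\J(v)\in\Q$ of the Gieseker semistable sheaves of class $v$. We give a new proof of the following result of Feyzbakhsh and Thomas \cite[Theorem 1]{FT2}. Its hypothesis (wBG) is recalled in Section \ref{BGsec}.

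\begin{Main}\label{main}
Suppose $(X,\cO_X(1))$ satisfies \emph{(wBG)}. For each $v\in K(X)$ of rank $\ge1$ there is a universal polynomial $F$ such that
$$
\J(v)\ =\ F\big(\J(\alpha_1),\J(\alpha_2),\dots\big),
$$
where every $\alpha_i$ has rank $0$ and dimension $2$.
\end{Main}

``Universal'' has the same meaning as in \cite{FT2}. The ring $H^*(X,\Q)$ with its pairing, together with the classes $H$, $c_i(X)$ and $\ch(v)$, determines the coefficients. We allow $F$ countably many terms, of which all but finitely many vanish on any given $X$.

Rekuski \cite{Re} has recently shown that (wBG) always holds; see also Li-Liu-Perry-Zhao \cite{LLPZ}. To pass from there to DT invariants both papers rely on the argument of \cite{FT2}, as does Karpov's analogue for Fano 3-folds \cite{Ka}. It is that argument which we replace. We use no result from any of these papers.

\subsection*{Joyce-Song pairs}
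The starting point is due to Feyzbakhsh and Thomas \cite{FT1,FT2}. If $F$ is a semistable sheaf of class $v$ and rank $r$, and $n\gg0$, then the cokernel of a nonzero map $\cO(-n)\to F$ has rank $r-1$ and class
$$
v_n\ :=\ v-[\cO(-n)].
$$
We may twist $\cO(-n)$ by any of the $\tau:=\#H^2(X,\Z)_{\mathrm{tors}}$ line bundles with torsion first Chern class. Each $F$ then gives $\tau$ projective spaces of maps, with total signed Euler characteristic
\begin{equation}\label{kappa}
\kappa(v)\ :=\ (-1)^{\chi(v(n))-1}\,\chi(v(n))\,\tau\ \ne\ 0.
\end{equation}
Theorem \ref{main} follows by induction on $r$ from the next statement.

\begin{Main}\label{step}
Assume \emph{(wBG)}, fix $v$ of rank $r\ge1$ and take $n\gg0$. Then
\begin{equation}\label{relation}
\kappa(v)\,\J(v)\ =\ \J(v_n)\ +\sum_{m\ge2,\ \alpha_1,\dots,\alpha_m}c(\alpha_1,\dots,\alpha_m)\prod_{i=1}^m\J(\alpha_i),
\end{equation}
where the $\alpha_i$ have rank in $[0,r-1]$ and dimension $\ge2$. Only finitely many terms are nonzero. The coefficients $c\in\Q$ depend only on $n$, $\tau$, and the Hilbert polynomials and Euler pairings of $\cO_X$, $v$ and the $\alpha_i$.
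\end{Main}

In \cite{FT2} a relation of this kind is found by following the class $v_n$ through the space of weak stability conditions, from a region where (wBG) forbids semistable objects up to the large volume limit. This requires a classification of the walls for $v_n$, further inductions to control the walls of its semistable factors, and a theory of DT invariants for weakly semistable complexes.

\subsection*{One torsion pair}
We use a single weak stability condition, and only to define a torsion pair $(\cA_+,\cA_-)$. The hypothesis (wBG) says that $\cA_-$ has no object of class $v_n$.

We apply this torsion pair to the category $\cE$ of sheaves whose Gieseker Harder-Narasimhan factors lie in a certain interval. In the relevant classes each $E\in\cE$ splits into two pieces which are again sheaves in $\cE$, unless $E$ is a cokernel as above. The operation $\partial$ of taking all such cokernels is a derivation, and the dichotomy reads
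\begin{equation}\label{key}
(1-\partial)\,1_{\cE}\ =\ 1_+*1_-
\end{equation}
in a truncated Hall algebra of \emph{sheaves}. Taking logarithms, and reading off the component of class $v_n$, gives \eqref{relation}.

\subsection*{Acknowledgements}
The theorem, the hypothesis (wBG) and the class $v_n$ come from \cite{FT1,FT2}, which build on Toda \cite{To} and on the pairs of Mochizuki \cite{Mo} and Joyce-Song \cite{JS}. Lemma \ref{degree} adapts the degree count of \cite[Section 2]{FT2}, and Proposition \ref{line} does the job of the $\ch_3$ estimates there. Turning torsion pairs into Hall algebra identities is the method of Reineke, Joyce and Bridgeland; see \cite{Br2}. Factorising a group element according to the sign of a linear form is a device of Kontsevich-Soibelman \cite{KS}. Lemma \ref{vanish} is the Mumford-Reider argument \cite{Rd}, and related vanishing theorems are in \cite{Su}. Lemma \ref{sections} is a variant of the Le Potier-Simpson estimate \cite[Section 3.3]{HL}.

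\subsection*{Plan}
Section \ref{weak} states (wBG) and constructs the torsion pair. Section \ref{minus} identifies the only complexes it can produce from our sheaves, and Section \ref{shvs} deduces the dichotomy. Section \ref{hall} recalls the invariants and introduces $\partial$. Theorems \ref{step} and \ref{main} are proved in Section \ref{reduce}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Weak stability conditions}\label{weak}
The slope of a sheaf $E$ is $\mu_H(E):=\ch_1(E).H^2/\ch_0(E)H^3$, or $+\infty$ if $E$ is torsion. The largest and smallest slopes of its $\mu_H$-Harder-Narasimhan factors are $\mu_H^+(E)$ and $\mu_H^-(E)$. For real numbers $s<t$ define an additive function on $K(X)$ by
$$
\theta_{s,t}\ :=\ \frac{2\ch_2\!.H-(s+t)\ch_1\!.H^2}{H^3}+st\ch_0.
$$
If $E$ has positive rank and slope $x$ then
\begin{equation}\label{theta}
\theta_{s,t}(E)\ =\ \rk(E)(x-s)(x-t)-\Delta(E),\qquad \Delta(E)\ :=\ \rk(E)\,x^2-\frac{2\ch_2(E).H}{H^3}\,.
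\end{equation}
Twisting by $\cO(1)$ does not change $\Delta$. By the Hodge index theorem $-D^2.H/H^3$ is a positive definite quadratic form on $\{D\in H^2(X,\R):D.H^2=0\}$; its value on $c_1(M)$ is $\Delta(M)$ when $M$ is a line bundle of slope $0$. Together with the classical Bogomolov inequality \cite[Theorem 7.3.1]{HL} this gives
\begin{equation}\label{bog}
\Delta(E)\ \ge\ 0\quad\text{for every torsion-free $\mu_H$-semistable sheaf }E.
\end{equation}

For $b\in\R$ let $\cA_b\subset D^b(X)$ be the abelian category of complexes $E$ with cohomology only in degrees $-1,0$ and with $\mu_H^+(\cH^{-1}(E))\le b<\mu_H^-(\cH^0(E))$. In particular $\cH^{-1}(E)$ is torsion-free. For $w>\frac12b^2$ put
$$
\nu_{b,w}(E)\ :=\ \frac{\ch_2(E).H-w\ch_0(E)H^3}{\ch_1(E).H^2-b\ch_0(E)H^3}\,.
$$
On $\cA_b$ the denominator is $\ge0$. When it vanishes the numerator is $\ge0$ \cite[Lemma 3.2.1]{BMT} and we set $\nu_{b,w}=+\infty$. An object $E\in\cA_b$ is semistable if $\nu_{b,w}(E')\le\nu_{b,w}(E/E')$ for all $0\ne E'\subsetneq E$. Every object of $\cA_b$ has a Harder-Narasimhan filtration \cite[Lemma 3.2.4]{BMT}, \cite[Appendix B]{BMS}. We need nothing else from this theory.

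Let $\ell_{s,t}$ be the line in the $(b,w)$-plane meeting the parabola $w=\frac12b^2$ at $b=s$ and $b=t$. Its equation is $2w=(s+t)b-st$, so along it
\begin{equation}\label{nutheta}
\tfrac12H^3\,\theta_{s,t}\ =\ (\text{numerator of }\nu_{b,w})-\tfrac12(s+t)\,(\text{denominator of }\nu_{b,w}).
\end{equation}

\subsection{The Bogomolov-Gieseker condition}\label{BGsec}
Fix $v\in K(X)$ of rank $r\ge1$ and slope $\mu$, and an integer $n\gg0$. We will impose finitely many lower bounds on $n$, depending only on $(X,H,v)$. Set
$$
\delta\ :=\ \frac1{rH^3}\,,\qquad \eta\ :=\ \frac\delta{4r}\,,\qquad N\ :=\ n+\mu,\qquad
\deg\alpha\ :=\ \frac{\ch_1(\alpha).H^2}{H^3}-\mu\rk(\alpha).
$$
Then $\deg$ is additive with values in $\delta\Z$, and $\deg v=0$, $\deg v_n=N$.

Consider the lines $\ell_{b_1,b_2}$ with $b_2<\mu$ and $\theta_{b_1,b_2}(v_n)=0$; in the language of \cite{FT2} they pass through $\Pi(v_n)$. If we write $b_1=-n+\eta_1$ and $b_2=\mu-\eta_2$, then by \eqref{theta} the condition is
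$$
\eta_1\ =\ \frac{rN\eta_2-\Delta(v)}{N+(r-1)\eta_2}\,.
$$
So $\eta_1$ increases with $\eta_2$ as the line moves down. The line $\ell_{v,n}$ of \cite[Section 3.1]{FT2} is the lowest one with $\eta_1,\eta_2\le\eta$, that is, the one with $\max(\eta_1,\eta_2)=\eta$. From now on $b_i,\eta_i$ refer to this line and $\theta:=\theta_{b_1,b_2}$. We record that
\begin{equation}\label{limits}
\theta(v_n)\,=\,0,\qquad \theta(\cO(-n))\,=\,\eta_1(N-\eta_2)\,\in\,(0,\eta N],\qquad \lim_{n\to\infty}(\eta_1,\eta_2)\,=\,(\eta,\eta/r).
\end{equation}
The hypothesis of Theorem \ref{main} is the following.
\begin{quote}
\textbf{(wBG)} \emph{For every $v$ of positive rank and all $n\gg0$, no object of class $v_n$ is $\nu_{b,w}$-semistable at a point $(b,w)\in\ell_{v,n}$ with $w>\frac12b^2$.}
\end{quote}

\subsection{The torsion pair}
Fix once and for all the point $(b,w)\in\ell_{v,n}$ with $b=-n+2\eta\in(b_1,b_2)$, and put $\lambda:=\frac12(b_1+b_2)$. Let $\cA_+$ (respectively $\cA_-$) consist of the objects of $\cA_b$ whose Harder-Narasimhan factors all have $\nu_{b,w}>\lambda$ (respectively $\le\lambda$). This is a torsion pair. So both categories are closed under extensions, $\cA_+$ under quotients and $\cA_-$ under subobjects, $\Hom(\cA_+,\cA_-)=0$, and each $E\in\cA_b$ sits in a unique exact sequence
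\begin{equation}\label{pm}
0\To E_+\To E\To E_-\To0\quad\text{in }\cA_b,\qquad E_\pm\in\cA_\pm.
\end{equation}
Sheaves of dimension $\le1$ are semistable of slope $+\infty$, so they belong to $\cA_+$.

\begin{Lem}\label{pair}
\emph{(a)} A sheaf $E\in\cA_+$ of dimension $\ge2$ has $\theta(E)>0$ and $\mu_H^-(E)>\mu-\eta$.

\emph{(b)} We have $\theta\le0$ on $\cA_-$. Under \emph{(wBG)}, no object of $\cA_-$ has class $v_n$.
\end{Lem}

\begin{proof}
The signs of $\theta$ come from applying \eqref{nutheta} to the Harder-Narasimhan factors; in (a) at least one factor has positive denominator because $E$ does.

If $E$ in (a) has positive rank, let $E'$ be its last $\mu_H$-Harder-Narasimhan factor, of slope $x>b>b_1$. It is a quotient of $E$ in $\cA_b$, so $\theta(E')>0$. By \eqref{theta} and \eqref{bog} we get $(x-b_1)(x-b_2)>0$, whence $x>b_2\ge\mu-\eta$.

An object of $\cA_-$ of class $v_n$ has $\theta=0$. So all its factors have slope $\lambda$ and it is semistable, contrary to (wBG).
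\end{proof}

\section{Rank $-1$ factors are line bundles}\label{minus}
Let $\cS$ be the category of torsion-free $\mu_H$-semistable sheaves of slope $\mu$, together with $0$. Let
$$
\cL\ :=\ \big\{T(-n)\ :\ T\in\Pic(X),\ c_1(T)=0\in H^2(X,\Q)\big\},
$$
a set of $\tau$ line bundles. In this section we prove the following.

\begin{Prop}\label{line}
Take $n\gg0$ and suppose $v_n=[G]+[P]$ with $G\in\cS$ and $P\in\cA_-$. If $K:=\cH^{-1}(P)$ has rank $1$ and $Z:=\cH^0(P)$ has dimension $\le1$, then $K\in\cL$ and $Z=0$.
\end{Prop}

At the outset $\Delta(G)$ is bounded only by a multiple of $n$, so $G$ need not lie in a bounded family independent of $n$. We therefore need two effective estimates for slope semistable sheaves.

\begin{Lem}\label{vanish}
Let $F$ be torsion-free and $\mu_H$-semistable of slope $t\in\delta\Z$, and let $L$ be a line bundle of slope $s<t$. If $\Delta(F)+\Delta(L)<\delta(t-s-\delta)$ then $\Ext^1(F,L)=0$.
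\end{Lem}

\begin{proof}
Take an extension $0\to L\to E\to F\to0$. The $\mu_H$-Harder-Narasimhan factors of $E$ have ranks $r_i>0$ and slopes $x_i\in[s,t]$. By \eqref{theta} and \eqref{bog},
$$
\sum r_i(x_i-s)(t-x_i)\ \le\ -\theta_{s,t}(E)\ =\ \Delta(F)+\Delta(L).
$$
If $s<x_i<t$ then $r_i(x_i-s)$ and $r_i(t-x_i)$ are positive multiples of $\delta$ with sum $r_i(t-s)$. The $i$th term is then at least $\delta(t-s-\delta)$, which is too big. So each $x_i$ is $s$ or $t$.

Since $\sum r_i(t-x_i)=t-s$, the last factor $E'$ has rank $1$ and slope $s$. The composition $L\to E\to(E')^{**}$ is nonzero because $\Hom(F,E')=0$. A nonzero map between line bundles of equal slope is an isomorphism, so the extension splits.
\end{proof}

\begin{Lem}\label{sections}
If $F$ is torsion-free and $\mu_H$-semistable of rank $\rho\le r$ and slope $x\ge0$, then
$$
h^0(F)\ \le\ \tfrac16\rho H^3x^3+O(x+1),
$$
where the implied constant depends only on $(X,H,r)$.
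\end{Lem}

\begin{proof}
By Flenner's theorem \cite[Theorem 7.1.1]{HL} there is an $m$, depending only on $(X,H,r)$, such that $mH$ is very ample and $F$ restricts to a semistable bundle on the curve $\Gamma=D_1\cap D_2$ for general $D_i\in|mH|$. Since $F$ and $F|_{D_1}$ are torsion-free, their very negative twists have no sections. So repeated use of the restriction sequences for $D_1\subset X$ and $\Gamma\subset D_1$ gives
$$
h^0(F)\ \le\ \sum_{j\ge1}j\,h^0(F_j),\qquad F_j\ :=\ F|_\Gamma(m-jm).
$$
As $K_\Gamma=\cO_\Gamma(2m)$ we have $\chi(F_j)=\rho m^2H^3(x-jm)$. Semistability gives $h^0(F_j)=\chi(F_j)$ if $x-jm>m$, and $h^0(F_j)=0$ if $x-jm<-m$. At most three values of $j$ remain. For these $j=O(x+1)$ and $h^0(F_j)\le h^0(F_j(3m))\le4\rho m^3H^3$. The Lemma now follows from
\[
\sum_{1\le j\le x/m}j(x-jm)\ =\ \frac{x^3}{6m^2}+O(x+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{line}]
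Comparing ranks and degrees shows that $G$ has rank $r$ and $K$ has slope $-n$. The sheaf $K^{**}/K\in\cA_+$ is a subobject of $K[1]\subset P$ in $\cA_b$, so it vanishes. Thus $K=M^{-1}(-n)$ for a line bundle $M$ of slope $0$. We will show that
$$
d\ :=\ \Delta(M)+\frac{2\ch_2(Z).H}{H^3}\ \in\ \tfrac1{H^3}\Z_{\ge0}
$$
is zero. The class
$$
\gamma\ :=\ v-[G]\ =\ [P]+[\cO(-n)]\ =\ [Z]-[K]+[\cO(-n)]
$$
has rank $0$, degree $0$ and $\theta(\gamma)=2\ch_2(\gamma).H/H^3=d$. Using \eqref{limits}, $\theta(P)\le0$ and Riemann-Roch,
\begin{equation}\label{gamma}
\Delta(G)\,=\,\Delta(v)+d,\qquad d\,\le\,\eta N,\qquad \chi(\gamma(t))\,=\,\chi(\gamma)+\tfrac12dH^3\,t.
\end{equation}
We estimate this linear function of $t$ at $t=k$ and $t=n-k$, where
$$
k\ :=\ d/\delta+k_0\ \in\ \Z.
$$
Here $k_0$ is a large integer depending only on $(X,H,v)$, as will all implied constants. We choose it so that $k_0>\max(\delta,-\mu)$ and $\delta(k_0+\mu-\delta)>\Delta(v)$, and so that $M(k)$ is ample. The last is possible because $c_1(M)/k$ has squared norm $\Delta(M)/k^2\le\delta/k_0$ and the ample cone is open. By \eqref{gamma} we have $k\le N/4r+k_0\le n/3$.

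Lemma \ref{vanish} gives $H^2(G(k))=\Ext^1(G,\cO(-k))^*=0$, and $M(k)$ has no higher cohomology by Kodaira vanishing. So $\chi\le h^0$ for both sheaves, and Lemma \ref{sections} yields
\begin{equation}\label{chis}
\chi(G(k))\ \le\ \chi(v(k))+O(k),\qquad \chi(M(k))\ \le\ \chi(\cO(k))+O(k).
\end{equation}

Next we claim that $H^0(Z(n-k))=0$. A nonzero section would give a subsheaf $\cO_W(k-n)\subset Z$ for some nonempty subscheme $W$. Consider the exact sequence
$$
\Ext^1(I_W(k-n),K)\To\Ext^2(\cO_W(k-n),K)\To H^2(M^{-1}(-k)).
$$
The last group vanishes by Kodaira. The first vanishes by Lemma \ref{vanish}, since $\Delta(I_W)+\Delta(K)\le d<\delta(k-\delta)$. So the middle group is zero, and by the triangle $K[1]\to P\to Z$ the inclusion lifts to a nonzero map $\cO_W(k-n)\to P$. This contradicts $\Hom(\cA_+,\cA_-)=0$ and proves the claim.

In particular $\chi(Z(n-k))\le0$, so Serre duality gives $\chi(\gamma(n-k))\le\chi(M(k))-\chi(\cO(k))$. Combining this with \eqref{gamma} and \eqref{chis},
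$$
\tfrac16dH^3n\ \le\ \tfrac12dH^3(n-2k)\ =\ \chi(\gamma(n-k))-\chi(\gamma(k))\ \le\ O(k)\ =\ O(d+1).
$$
Since $dH^3$ is a nonnegative integer and $n\gg0$, we conclude $d=0$. Hence $c_1(M)=0$ in $H^2(X,\Q)$ and $\dim Z\le0$. The claim then forces $Z=0$.
\end{proof}

\section{Exceptional sheaves are cokernels}\label{shvs}
Call a class $\alpha\in K(X)$ \emph{admissible} if either
\begin{itemize}
\item $\rk(\alpha)>0$ and $\deg\alpha\ge0$, or
\item $\rk(\alpha)=0$, $\deg\alpha>0$ and $\theta(\alpha)\le0$.
\end{itemize}
In the second case $\theta\le0$ means $\ch_2\!.H/\ch_1\!.H^2\le\lambda$. So for sheaves admissibility depends only on the reduced Hilbert polynomial. Order these polynomials in the usual way, with lower degree counting as larger, so that every sheaf has a Gieseker Harder-Narasimhan filtration \cite[Section 4.4]{Jo}. Let $\cE$ be the category of sheaves all of whose factors are admissible. Equivalently, $E\in\cE$ if and only if
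\begin{equation}\label{Edef}
\mu_H^-(E)\ge\mu,\text{ and each nonzero torsion subsheaf of $E$ has dimension 2 and }\theta\le0.
\end{equation}
Thus $\cE\subset\cA_b$ is closed under extensions, and its objects of degree $0$ are precisely those of $\cS$. Let $C(\cE)\subset K(X)$ be the set of classes of objects of $\cE$. We write $\alpha\le\beta$ when both $\alpha$ and $\beta-\alpha$ lie in $C(\cE)$.

\begin{Lem}\label{finite}
A class $\beta$ can be written in only finitely many ways as a sum of nonzero elements of $C(\cE)$, and the sheaves in $\cE$ of class $\beta$ form a bounded family.
\end{Lem}

\begin{proof}
It suffices to bound the Gieseker semistable sheaves $0\ne E_i\in\cE$ which occur in sums $\beta=\sum[E_i]$, and the number of terms. Their ranks and degrees are nonnegative, discrete and not both zero. So these are bounded, as is the number of terms. Each $\theta(E_i)$ is bounded above, by \eqref{theta} and \eqref{bog} or by admissibility, and hence also below since the sum is fixed. This leaves finitely many possibilities for the Hilbert polynomial of $E_i$, apart from its constant term $\chi(E_i)$.

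Now we use \cite[Theorem 4.4]{La}: semistable pure sheaves form a bounded family if their Hilbert polynomial is fixed up to the constant term, and the constant term is bounded below. Applied to those with $\chi\ge0$ it bounds each $\chi(E_i)$ above. So again they are bounded below, and the same theorem finishes the proof.
\end{proof}

The classes $\alpha\le v$ have degree $0$. So they form a finite set independent of $n$, and the sheaves $F\in\cS$ with $[F]\le v$ form a bounded family independent of $n$. By \eqref{theta} and \eqref{limits}, $\theta(\alpha)=\rk(\alpha)(N-\eta_1)\eta_2-\Delta(\alpha)\to\infty$ for each such $\alpha\ne0$. Using also Serre vanishing and duality, we may take $n$ so large that
\begin{align}
&\theta(\alpha)>0\ \text{ and }\ \chi(\alpha(n))>0 &&\text{for }0\ne\alpha\le v,\label{n1}\\
&\Ext^i(F,L)=0\ \text{ for }i\le2 &&\text{for $L\in\cL$ and $F\in\cS$ with }[F]\le v.\label{n2}
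\end{align}
By a \emph{cokernel} we will mean a sheaf $F/L$, where $F\in\cS$ has class $\le v$ and the subsheaf $L\subset F$ is isomorphic to a member of $\cL$.

\begin{Thm}\label{dichotomy}
Consider the sheaves $E\in\cE$ with $[E]\le v_n$, and their decompositions \eqref{pm}.
\begin{enumerate}
\item[\emph{(1)}] If $E_-$ is a sheaf then both $E_+$ and $E_-$ lie in $\cE$.
\item[\emph{(2)}] If $E_-$ is not a sheaf then $E$ is a cokernel.
\end{enumerate}
Conversely every cokernel lies in $\cE$, has class $\le v_n$ and falls under case \emph{(2)}.
\end{Thm}

We begin by counting degrees.

\begin{Lem}\label{degree}
Let $E\in\cE$ have rank $\le r$ and degree $\le N$. Then $E_+\in\cE$. Moreover either $E_-\in\cE$ or
$$
\rk\cH^{-1}(E_-)=1,\qquad \deg E=N,\qquad \deg E_+=0=\deg\cH^0(E_-).
$$
\end{Lem}

\begin{proof}
Put $K:=\cH^{-1}(E_-)$, of rank $\rho$, and $Q:=\cH^0(E_-)$. Taking cohomology in \eqref{pm} shows that $E_+$ is a sheaf and gives the exact sequence
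\begin{equation}\label{four}
0\To K\To E_+\To E\To Q\To0.
\end{equation}
We have $\deg Q\ge0$ since $Q$ is a quotient of $E$, and $\deg K\le-\rho(N-2\eta)$ since $\mu_H^+(K)\le b$. By Lemma \ref{pair}(a), $\deg E_+\ge-(r+\rho)\eta$. Therefore
$$
N\ \ge\ \deg E\ =\ \deg E_+-\deg K+\deg Q\ \ge\ \rho(N-3\eta)-r\eta,
$$
so $\rho\le1$. By Lemma \ref{pair}(a) again, each $\mu_H$-Harder-Narasimhan factor of $E_+$ now has degree $>-(r+1)\eta>-\delta$, and hence $\ge0$. Torsion subsheaves of $E_+$ inject into $E$ because $K$ is torsion-free. So $E_+\in\cE$ by \eqref{Edef}.

If $\rho=1$ then $\deg K\le-N$, because $2\eta<\delta$. The displayed equality then forces $\deg E=N$ and $\deg E_+=0=\deg Q$.

If $\rho=0$ then $E_-=Q$ has $\mu_H^-\ge\mu$. A nonzero torsion subsheaf of $Q$ is a subobject in $\cA_b$, so it lies in $\cA_-$. It therefore has dimension $2$ and $\theta\le0$. Thus $E_-\in\cE$.
\end{proof}

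\begin{proof}[Proof of Theorem \ref{dichotomy}]
Case (1) is contained in Lemma \ref{degree}. In case (2) keep the notation of \eqref{four} and choose $E'\in\cE$ of class $v_n-[E]$. By the Lemma $E'$, $E_+$ and $Q$ have degree $0$. So $E',E_+\in\cS$. Since $\mu_H^-(Q)\ge\mu$, the torsion subsheaf $Z\subset Q$ has dimension $\le1$ and $Q/Z\in\cS$.

The kernel $P\in\cA_-$ of $E_-\to Q/Z$ has cohomology sheaves $K$ and $Z$. Proposition \ref{line}, with $G=E_+\oplus Q/Z\oplus E'$, gives
$$
K\in\cL,\qquad Z=0,\qquad v=[E_+]+[Q]+[E'].
$$
So $\Ext^2(Q,K)=0$ by \eqref{n2}, and $\Ext^1(E,K)\to\Ext^1(E_+/K,K)$ is onto. Lifting the class of $E_+$ gives an extension $0\to K\to F\to E\to0$ in which $F$ is an extension of $Q$ by $E_+$. Hence $F\in\cS$ and $[F]\le v$, so $E$ is a cokernel.\medskip

Conversely let $E=F/L$ be a cokernel. Then $\mu_H^-(E)\ge\mu$. A nonzero torsion subsheaf of $E$ is $L'/L$ for a rank 1 sheaf $L\subsetneq L'\subset F$. Its slope $x$ is $\le\mu$, and is $>-n$ because $L$ is reflexive. So $L'/L$ has dimension 2. To verify \eqref{Edef} it remains to show that $\theta(L')\le\theta(L)=\theta(v)$.
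\begin{itemize}
\item If $x<\mu$ then $x\in[-n+\delta,\mu-\delta]\subset(b_1,b_2)$, so $\theta(L')<0$ by \eqref{theta} and \eqref{bog}.
\item If $x=\mu$, let $L''$ be the saturation of $L'$ in $F$. Then $\dim L''/L'\le1$ and $L'',\,F/L''\in\cS$. So $\theta(L')\le\theta(L'')\le\theta(v)$, by \eqref{n1} applied to $v-[L'']$.
\end{itemize}
Thus $E\in\cE$. From $v_n-[E]=v-[F]$ we get $[E]\le v_n$, and $\theta(E)\le0$ by \eqref{n1}.

Finally, Lemma \ref{degree} applied to $F$ gives $F_\pm\in\cE$. So $[F_-]\le v$ and $\theta(F_-)\le0$, which by \eqref{n1} means $F\in\cA_+$. If $E_-$ were a sheaf, the surjection $F\to E\to E_-$ would be zero. Then $E\in\cA_+$, contradicting $\theta(E)\le0$.
\end{proof}

\section{Enumerative invariants and the cokernel derivation}\label{hall}

\subsection*{Hall algebra}
Let $\cM$ be the stack of coherent sheaves on $X$. We use Joyce's motivic Hall algebra in the form given in \cite{Br1}, with rational coefficients. It is spanned by symbols $[\cY\to\cM]$, where $\cY$ is a stack of finite type with affine stabilisers. These are additive over stratifications of $\cY$, and two symbols are equal if they are related by a morphism over $\cM$ which is an equivalence on $\C$-points. The product $[\cY_1\to\cM]*[\cY_2\to\cM]$ is the stack of extensions $0\to E_1\to E\to E_2\to0$, with $E_i$ parameterised by $\cY_i$, mapping to $\cM$ by $E$. Every bounded constructible set of sheaves has an indicator element.

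For $\alpha\in C(\cE)$ let $\sH_\alpha$ be the span of the symbols supported on sheaves in $\cE$ of class $\alpha$. By Lemma \ref{finite},
$$
\sH\ :=\ \prod\nolimits_{\alpha\in C(\cE)}\sH_\alpha
$$
is an algebra in which $\exp(f)$ and $\log(1+f)$ make sense whenever the component $f_0$ vanishes. For each admissible reduced Hilbert polynomial $p$, let $1_p\in\sH$ be the indicator of $0$ and the Gieseker semistable sheaves with that polynomial. The components of $\log1_p$ are Joyce's elements $\epsilon(\alpha)$. Since Harder-Narasimhan filtrations exist and are unique, the sheaves in $\cE$ of each class form a constructible set, and its indicator is a component of
\begin{equation}\label{HN}
1_{\cE}\ =\ \prod\nolimits_p1_p\ \in\ \sH,
\end{equation}
where the product is taken in decreasing order of $p$.

\subsection*{Invariants}
The Hall algebra is an algebra over the Grothendieck ring of stacks, in which $\LL:=[\mathbb A^1]$, $\LL-1$ and the $[\PP^k]$ are invertible. Let $\Lambda$ be the subring generated by $\Q$, the classes of varieties, $\LL^{-1}$ and the $[\PP^k]^{-1}$. The Euler characteristic extends to a homomorphism $e\colon\Lambda\to\Q$. Let $\mathfrak g$ be the space of finite sums
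\begin{equation}\label{regular}
f\ =\ \sum\frac{a_i}{\LL-1}\,\big[Y_i\xrightarrow{\phi_i}\cM\big],\qquad a_i\in\Lambda,\ \ Y_i\text{ a variety}.
\end{equation}
Let $\chi^B\colon\cM\to\Z$ be the Behrend function. Recall that Behrend functions pull back under smooth morphisms of relative dimension $k$, up to the sign $(-1)^k$ \cite[Section 4.1]{JS}. We quote two standard facts, due to Joyce and Joyce-Song.
\begin{itemize}
\item The weighted Euler characteristic $\Psi(f):=\sum e(a_i)\,e(Y_i,\phi_i^*\chi^B)$ is well defined on $\mathfrak g$. The space $\mathfrak g$ is closed under commutators, and for $f,g\in\mathfrak g$ of classes $\alpha,\beta$,
\begin{equation}\label{psi}
\Psi[f,g]\ =\ (-1)^{\chi(\alpha,\beta)}\chi(\alpha,\beta)\,\Psi(f)\Psi(g).
\end{equation}
This is \cite[Theorem 5.14]{JS}, in the form of \cite[Theorems 5.1 and 5.2]{Br1}.
\item Each $\epsilon(\alpha)$ lies in $\mathfrak g$. This is \cite[Theorem 8.7]{Jo}; see \cite[Section 6.3]{Br2} for the translation into the present language.
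\end{itemize}
By definition $\J(\alpha)=-\Psi(\epsilon(\alpha))$ \cite[Definition 5.15]{JS}.

\subsection*{The derivation}
For $0\ne\alpha\le v$ let $\cS_\alpha\subset\cM$ be the open substack of sheaves in $\cS$ of class $\alpha$. Let $\cP_\alpha$ be the stack of pairs $L\subset F$ with $F\in\cS_\alpha$ and $L\in\cL$. By \eqref{n1} and \eqref{n2} it is a disjoint union of $\tau$ projective bundles over $\cS_\alpha$, with fibres $\PP(\Hom(L,F))$ of dimension $\chi(\alpha(n))-1$.

\begin{Lem}\label{open}
The morphism $\cP_\alpha\to\cM$ taking $L\subset F$ to $E=F/L$ is an open immersion.
\end{Lem}

\begin{proof}
By \eqref{n2}, $\Ext^i(E,L')\cong\Ext^{i-1}(L,L')$ for $i\le2$ and $L'\in\cL$. Taking $i=1$ shows that $E$ determines $L\in\cL$. Since $H^1(\cO_X)=0$ we also get
$$
\Hom(E,L)=0,\qquad\Ext^1(E,L)=\C,\qquad\Ext^2(E,L)=0.
$$
By cohomology and base change these three conditions define an open substack of $\cM$, on which the relative $\Ext^1$ is a line bundle compatible with base change. So it carries a universal nonsplit extension $0\to L\to F\to E\to0$, with $L$ twisted by the dual of that line bundle. The extension is unique up to unique isomorphism because $\Hom(E,L)=0$. On the open locus where $F\in\cS_\alpha$ it provides the inverse morphism.
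\end{proof}

For $0\ne\alpha\le v$ define $\partial\colon\sH_\alpha\to\sH_{\alpha-[\cO(-n)]}$ by pulling back to $\cP_\alpha$ and taking cokernels,
$$
\partial\,[\cY\to\cS_\alpha]\ :=\ \big[\cY\times_{\cS_\alpha}\cP_\alpha\To\cM\big].
$$
This makes sense by Theorem \ref{dichotomy}. Set $\partial=0$ on all other components of $\sH$. The components with $\alpha\not\le v_n$ form a two-sided ideal $\mathsf I\subset\sH$.

\begin{Prop}\label{deriv}
\emph{(a)} The map $1-\partial\colon\sH\to\sH/\mathsf I$ is an algebra homomorphism.

\emph{(b)} If $0\ne\alpha\le v$ and $f\in\sH_\alpha\cap\mathfrak g$, then $\partial f\in\mathfrak g$ and $\Psi(\partial f)=\kappa(\alpha)\Psi(f)$, with $\kappa$ as in \eqref{kappa}.
\end{Prop}

\begin{proof}
(a) Take $f_i\in\sH_{\alpha_i}$. The product $\partial f_1*\partial f_2$ has degree $2N$, so it lies in $\mathsf I$. We must therefore show that
\begin{equation}\label{leibniz}
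\partial(f_1*f_2)\ =\ \partial f_1*f_2+f_1*\partial f_2\pmod{\mathsf I}.
\end{equation}
Both sides lie in $\mathsf I$ unless $\alpha_1+\alpha_2\le v$. In that case the left hand side parameterises extensions $0\to F_1\to F\to F_2\to0$ together with a subsheaf $L\subset F$. Stratify according to whether $L\to F_2$ vanishes.

Where it does, we get an extension $0\to F_1/L\to F/L\to F_2\to0$. By \eqref{n2} the map $\Ext^i(F_2,F_1)\to\Ext^i(F_2,F_1/L)$ is an isomorphism for $i=0,1$. So this stratum maps to $\partial f_1*f_2$ by an equivalence on $\C$-points.

Elsewhere $L\to F_2$ is injective and we get an extension $0\to F_1\to F/L\to F_2/L\to0$. Pulling it back along $F_2\to F_2/L$ recovers $L\subset F$. So this stratum is $f_1*\partial f_2$, and \eqref{leibniz} follows.

(b) Write $f$ as in \eqref{regular}. Restricting to the open substack $\cS_\alpha$ does not change $f$, so we may assume each $Y_i$ maps to $\cS_\alpha$. Then $\partial$ replaces $Y_i$ by $\tau$ projective bundles over it, whose fibres have Euler characteristic $\chi(\alpha(n))$. By Lemma \ref{open}, $\chi^B(F/L)=(-1)^{\chi(\alpha(n))-1}\chi^B(F)$.
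\end{proof}

\section{Reducing the rank}\label{reduce}
We can now prove the identity \eqref{key}.

\begin{Prop}\label{identity}
The sheaves in $\cE\cap\cA_\pm$ of class $\le v_n$ form constructible sets. Their indicators $1_\pm$ satisfy $(1-\partial)1_{\cE}=1_+*1_-$ in $\sH/\mathsf I$.
\end{Prop}

\begin{proof}
Fix $0\ne\alpha\le v_n$. By Theorem \ref{dichotomy} the sheaves in $\cE$ of class $\alpha$ are of three disjoint kinds:
\begin{itemize}
\item cokernels,
\item extensions \eqref{pm} with both $E_\pm\in\cE\cap\cA_\pm$ nonzero, and
\item sheaves lying in $\cA_+$ or in $\cA_-$.
\end{itemize}
The first set is open, with indicator $(\partial1_{\cE})_\alpha$, by Lemma \ref{open}. The second is constructible by Chevalley's theorem and induction over the finite poset $\{\alpha\le v_n\}$. Hence so is the third. By Lemma \ref{pair} it lies entirely in $\cA_+$ if $\theta(\alpha)>0$, and entirely in $\cA_-$ otherwise. This proves constructibility. Since \eqref{pm} is unique, $(1_+*1_-)_\alpha$ is the indicator of the second and third sets together.
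\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
We use the Baker-Campbell-Hausdorff formula twice. First put $\sx:=\log1_{\cE}$. By \eqref{HN} each component $\sx_\beta$ is a Lie polynomial in the $\epsilon(\alpha)$, so it lies in $\mathfrak g$. By \eqref{psi},
\begin{equation}\label{tJ}
\tJ(\beta)\ :=\ -\Psi(\sx_\beta)\ =\sum_{\substack{m\ge1,\ \alpha_i\text{ admissible}\\ \alpha_1+\dots+\alpha_m=\beta}}c'(\alpha_1,\dots,\alpha_m)\prod_{i=1}^m\J(\alpha_i).
\end{equation}
Here $c'=1$ when $m=1$. In general $c'$ depends only on the Euler pairings of the $\alpha_i$ and the order of their reduced Hilbert polynomials. For $\beta\notin C(\cE)$ every term on the right vanishes, and we set $\tJ(\beta)=0$.

Now work in $\sH/\mathsf I$ and put $\sz:=\sx-\partial\sx$. Propositions \ref{deriv}(a) and \ref{identity} give
$$
\exp(\sz)\ =\ 1_+*1_-.
$$
Let $\sy:=\log1_++\log1_-$. By Lemma \ref{pair} the first summand is the part of $\sy$ with $\theta>0$ and the second is the part with $\theta\le0$. So $\sz_\beta-\sy_\beta$ is a combination of iterated commutators of $m\ge2$ components $\sy_{\beta_i}$ with $\sum\beta_i=\beta$, whose coefficients depend only on the signs of the $\theta(\beta_i)$. These equations are triangular for $\le$. Solving them recursively expresses $\sy_\beta-\sz_\beta$ as a combination of iterated commutators of $m\ge2$ components $\sz_{\beta_i}\in\mathfrak g$.

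But $\sy_{v_n}=0$. Indeed $\theta(v_n)=0$, so $\sy_{v_n}$ is a component of $\log1_-$. It is therefore supported on objects of $\cA_-$ of class $v_n$, and by (wBG) there are none. Applying $\Psi$ we obtain
\begin{equation}\label{final}
\Psi(\sz_{v_n})\ +\sum_{\substack{m\ge2,\ 0\ne\beta_i\in C(\cE)\\ \beta_1+\dots+\beta_m=v_n}}c''(\beta_1,\dots,\beta_m)\prod_{i=1}^m\Psi(\sz_{\beta_i})\ =\ 0,
\end{equation}
where $c''$ depends only on the Euler pairings of the $\beta_i$ and the signs of $\theta$ on sums of them. For $0\ne\beta\le v_n$ write $\beta':=\beta+[\cO(-n)]$. Proposition \ref{deriv}(b) gives
\begin{equation}\label{z}
\Psi(\sz_\beta)\ =\ \begin{cases}-\tJ(\beta)+\kappa(\beta')\,\tJ(\beta')&\text{if }\deg\beta=N,\\ -\tJ(\beta)&\text{otherwise.}\end{cases}
\end{equation}
Substitute \eqref{z} and \eqref{tJ} into \eqref{final}. By Lemma \ref{finite} only finitely many monomials are nonzero.

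To remove the reference to $C(\cE)$, let the $\beta_i$ range over all classes whose rank and degree are $\ge0$ and not both zero. This adds only vanishing monomials. For in a nonzero monomial each $\beta_i$ lies in $C(\cE)$, except perhaps for one with $\beta_i'\in C(\cE)$. But then $\beta_i'\le v$, so $\beta_i$ is the class of a cokernel and lies in $C(\cE)$ after all. (By the same argument, if $v_n\notin C(\cE)$ then every monomial vanishes, and the relation holds trivially.)

The first term of \eqref{final} is $\kappa(v)\tJ(v)-\tJ(v_n)$. Both $v$ and $v_n$ are admissible, and admissible classes of degree $0$ have positive rank. So this term is $\kappa(v)\J(v)-\J(v_n)$ plus products of invariants of rank $\le r-1$. In the remaining terms each $\beta_i$ has rank $\le r-1$. If $\beta_i$ has degree $N$ then the other $\beta_j$ have degree $0$ and so positive rank; thus $\beta_i'$ also has rank $\le r-1$. This proves \eqref{relation}.
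\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide \eqref{relation} by $\kappa(v)\ne0$. Each class on the right either has rank $0$ and dimension $2$, or has rank in $[1,r-1]$. Induction on $r$ gives the polynomial $F$.

Like the formulae of \cite[Section 5]{FT2}, the relation \eqref{relation} mentions $n$ and $\tau$. We finish by checking that this does not affect universality. Fix the ring $H^*(X,\Q)$ with its pairing and the classes $H$, $c_i(X)$, $\ch(v)$, up to isomorphism, and set $\J=0$ on rational classes outside $K(X)$. By Matsusaka's theorem \cite{Ma} the polarised 3-folds with these data lie in finitely many deformation families. The data also fix the Hodge-Riemann norm of $\ch(v)$, leaving finitely many $v$ on each $X$. Now $K(X)$, $\tau$ and $\J$ are deformation invariant \cite[Section 4.5 and Corollary 5.28]{JS}, and hence so is the validity of \eqref{relation}. So one value of $n$ serves for all triples $(X,H,v)$ which have the given data and satisfy (wBG).

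For the same reason $\tau$ takes finitely many values, so by interpolation $\tau$ and $\tau^{-1}$ are fixed polynomials in $\tau^2$. Since $\J([\cO_X])=\tau$, the left side of \eqref{relation} for $v=[\cO_X]$ is $\pm\chi(\cO(n))\tau^2$. For $r=1$ the right side is a polynomial in rank $0$ invariants in which $\kappa$, and so $\tau$, does not appear. Substituting it eliminates $\tau$ from the coefficients of $F$.
\end{proof}

\end{document}
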